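\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\won}{{\boldsymbol 1}}

\begin{document}

\title[A short proof of Zerner's recurrence criterion]
{A short proof of Zerner's recurrence criterion for contractive
autoregressive and branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zerner showed that one series, built from the top Lyapunov exponent and the
law of the innovations, decides the recurrence of contractive nonnegative
autoregressive processes, of max-autoregressive processes, and of subcritical
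multitype branching processes with immigration. We give a short,
self-contained proof. In constant environment it is a computation with Laplace
transforms. In random environment it is a one-step drift estimate for an
explicit test function, and it works under somewhat weaker assumptions than
the original proof.
\end{abstract}
\maketitle

\section{Introduction}
Let $0<a<1$ and let $Y_1,Y_2,\ldots$ be i.i.d.\ and nonnegative. If
$E[\ln_+Y_1]=\infty$ then the Markov chain $X_n=aX_{n-1}+Y_n$ has no
stationary distribution, and it may be either null recurrent or transient.
Zerner \cite{Zer16} found the dividing line: the chain is
\[
\text{recurrent\qquad iff}\qquad
\sum_{n\ge 0}\prod_{m=0}^nP[Y_1\le ya^{-m}]=\infty,
\]
where $y>0$ is any number with $P[Y_1\le y]>0$. His two main results extend
this criterion to three families of multidimensional chains, in constant and
in random environment \cite[Theorems 3 and 5]{Zer16}. This note gives simpler
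proofs of both, see Theorems \ref{const} and \ref{rand} below. We begin with
the processes and with earlier work on them.

{\bf Autoregressive processes.} Fix $d\in\N$. Let $(A_n,Y_n)_{n\ge1}$ be
i.i.d.\ with values in $[0,\infty)^{d\times d}\times[0,\infty)^d$, and let
$Y_1$ have unbounded support. We allow $A_n$ and $Y_n$ to be dependent. The
autoregressive process $X$ is given by
\[
X_n=A_nX_{n-1}+Y_n.
\]
Its rate of contraction is the a.s.\ constant
\begin{equation}\label{lyap}
\la:=-\lim_{n\to\infty}\frac1n\ln\|A_1\cdots A_n\|,
\end{equation}
which exists whenever $E[\ln_+\|A_1\|]<\infty$ \cite{FK60}. Write
$\bar F(t):=P[\ln\|Y_1\|>t]$. For $d=1$ and a constant coefficient, Kellerer
\cite{Kel92} proved recurrence if $\limsup t\bar F(t)<\la$ and transience if
$\liminf t\bar F(t)>\la$, and Zeevi and Glynn \cite{ZG04} settled the
log-Pareto case. Alsmeyer, Buraczewski and Iksanov \cite{ABI17} extended
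Kellerer's conditions to random scalar coefficients, including unbounded ones,
which we do not treat.

{\bf Branching processes with immigration.} In the process $Z$, defined in
Section \ref{prel}, individuals of $d$ types reproduce with mean matrix $A_n$
and are joined by $\lfloor Y_n\rfloor$ immigrants. Sufficient conditions for
recurrence and for transience with $d=1$ are due to Pakes \cite{Pak79} in
constant environment and to Bauernschubert \cite{Bau13} in random environment.

{\bf Max-autoregressive and random exchange processes.} The
max-autoregressive process $M$ is given by the coordinatewise maximum
\[
M_n=\max\{A_nM_{n-1},Y_n\}.
\]
For $d=1$ its logarithm is a general random exchange process, that is, a chain
with steps
\begin{equation}\label{exch}
t\mapsto\max\{t-T,W\}.
\end{equation}
Here $E[T]=\la$ and $W$ has tail $\bar F$. For constant $T$ the criterion goes
back to Kesten's appendix to \cite{Lam70} and to Kellerer \cite{Kel06}.

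In \cite{Zer16} the step (\ref{exch}) serves as a heuristic. The proof given
there for random environments reverses time and estimates the Green function.
It needs a concentration inequality for $\ln\|A_1\cdots A_n\|$, tail bounds for
$\sum_n\|A_1\cdots A_n\|$ and for last exit times, bounds on extinction
probabilities in varying environment, and four auxiliary recurrence
conditions.

We avoid all of these by working with (\ref{exch}) itself and looking at one
step only. The idea is as follows. If $u=h'$ varies slowly, then the drift of
$h$ under (\ref{exch}) is close to
\[
-\la u(t)+\int_t^\infty u(s)\bar F(s)\,ds.
\]
This vanishes for $u(t)=\exp(-\la^{-1}\int_0^t\bar F)$, provided that
$u(\infty)=0$, and for this $u$ the criterion essentially asks whether $h$ is
unbounded. Replacing $\la$ by $\la\pm t^{-\beta}$ in the construction does not
change the answer. It does give the drift a definite sign, with enough room to
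absorb the differences between (\ref{exch}) and one step of $X$, $M$ or $Z$.

The ingredients have precedents. Perturbing an almost harmonic function is
Lamperti's method \cite{Lam60}. The closest work is that of Denisov, Hinrichs,
Kolb and Wachtel \cite{DHKW22} on return times for $d=1$ and a constant
coefficient. They quote Zerner's criterion, and for $\bar F(t)\sim c/t$ they
use both the unperturbed function $h$ and a one-step comparison of $X$ with
(\ref{exch}). Our reduction to one dimension uses Furstenberg's formula
\cite{Fur63} and the solution of the cohomological equation found in Benoist
and Quint \cite[Section 4.3]{BQ16}. In constant environment we use transforms,
as did Pakes \cite{Pak79} and, for processes of Ornstein--Uhlenbeck type, Shiga
\cite{Shi90}.

Section \ref{prel} contains definitions and two standard lemmas. Sections
\ref{ce} and \ref{re} treat constant and random environments and are
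independent of each other. The one fact about random matrices that we need is
proved in the appendix.

\section{Preliminaries}\label{prel}

\subsection{Notation}
We write $\|\cdot\|$ for the maximum norm of column vectors and for the
associated matrix norm, and $[x]_i$ for the $i$-th coordinate of $x$.
Inequalities and integer parts of vectors are taken coordinatewise. Let
$\Sigma$ be the set of nonnegative row vectors whose $d$ entries add up to 1.
If all entries of $\ell\in\Sigma$ are at least $\delta$ then
\begin{equation}\label{ell}
\delta\|x\|\le \ell x\le\|x\|\qquad\text{for all }x\in[0,\infty)^d.
\end{equation}
The symbols $c_1,c_2,\ldots$ denote constants in $(0,\infty)$, and
$a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from 0 and $\infty$.

\subsection{Branching processes}
Let $(\Psi_n,Y_n)_{n\ge1}$ be i.i.d., where the environment
$\Psi_n=(\Psi_n^1,\ldots,\Psi_n^d)$ consists of $d$ probability laws on
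$\N_0^d$. Given the sequences $\Psi$ and $Y$, let the offspring vectors
$\xi_{n,k}^j$ be independent, with $\xi^j_{n,k}$ having law $\Psi_n^j$. The
$j$-th column of $A_n$ is the mean of $\Psi_n^j$. The chain $Z$ on $\N_0^d$ is
defined by
\[
Z_n=B_n+\lfloor Y_n\rfloor,\qquad\text{where}\qquad
B_n:=\sum_{j=1}^d\sum_{k=1}^{[Z_{n-1}]_j}\xi_{n,k}^j.
\]

\subsection{Recurrence and transience}
All chains start at 0, except under $P_x$ and $E_x$, where they start at $x$.
As in \cite{Kel06,Zer16}, a chain $V\in\{X,M,Z\}$ is {\em recurrent} if
\[
\sum_{n\ge0}P[\|V_n\|\le b]=\infty\qquad\text{for some }b<\infty,
\]
and {\em transient} otherwise. We abbreviate the recurrence of $X$, $M$ and
$Z$ by (XR), (MR) and (ZR).

In those papers this definition is made for irreducible chains, meaning that
for every $x$ there is an $n$ with $P[V_n\ge x]>0$. We shall not use this
property, but it holds in both of our theorems, where $A_{K+1}\cdots A_2$ has
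a.s.\ positive entries for some $K$. Indeed, $Y_1$ is unbounded,
$X_{K+1}\ge M_{K+1}\ge A_{K+1}\cdots A_2Y_1$, and each immigrant of time 1 has
a positive chance of a descendant of any prescribed type at time $K+1$.

The first lemma is the comparison argument of \cite{Zer16}.

\begin{lemma}\label{comp}
{\rm (XR)} implies {\rm (MR)} and {\rm (ZR)}.
\end{lemma}
\begin{proof}
By induction, $M_n\le X_n$ and $E[Z_n\,|\,\Psi,Y]\le X_n$. The first bound
gives (MR). By the second, $E[\|Z_n\|\,|\,\Psi,Y]\le db$ on $\{\|X_n\|\le b\}$.
Hence Markov's inequality yields $P[\|Z_n\|\le 2db]\ge P[\|X_n\|\le b]/2$.
\end{proof}

The second lemma is a form of Foster's criteria \cite{Fos53}.

\begin{lemma}\label{foster}
Let $V\in\{X,M,Z\}$ and let $H$ be a measurable $[0,\infty)$-valued function
such that $E_x[H(V_1)]\le H(x)$ for all states $x$ of sufficiently large norm.
\begin{enumerate}
\item[(a)] If $H(x)\to\infty$ as $\|x\|\to\infty$ then $V$ is recurrent.
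\item[(b)] If $H(x)\to0$ as $\|x\|\to\infty$ and $H$ is bounded away from $0$
on bounded sets then $V$ is transient.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b$ be large and $\tau:=\inf\{n\ge0:\|V_n\|\le b\}$. Then
$H(V_{n\wedge\tau})$ is a nonnegative supermartingale under every $P_x$. Note
that $V_n\ge\lfloor Y_n\rfloor$ for $n\ge1$.

(a) The supermartingale has a.s.\ a finite limit, whereas
$\limsup_n\|V_n\|=\infty$ a.s.\ because $Y_1$ is unbounded. So
$P_x[\tau<\infty]=1$ for all $x$, and therefore a.s.\ $\|V_n\|\le b$ infinitely
often.

(b) By optional stopping, $P_x[\tau<\infty]\le H(x)/\inf_{\|z\|\le b}H(z)$.
Choose $b'\in\N$ such that this is at most $1/2$ for $\|x\|\ge b'$. From any
starting point, the probability that $\|V_n\|>b$ for all $n\ge1$ is then at
least $\eps:=P[\|Y_1\|\ge b']/2>0$. Thus $\sum_nP[\|V_n\|\le b]\le1/\eps$.
\end{proof}

\section{Constant environment}\label{ce}

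\begin{theorem}[Constant environment]\label{const}
Suppose that a.s.\ $A_1=A$, where $A$ is a deterministic matrix with spectral
radius $\vr<1$, some power of which has only positive entries. Let
$y\in(0,\infty)$ satisfy $P[\|Y_1\|\le y]>0$. Then each of {\rm (XR)} and
{\rm (MR)} is equivalent to
\begin{equation}\tag{RC}
\sum_{n\ge0}\prod_{m=0}^nP[\|Y_1\|\le y\vr^{-m}]=\infty.
\end{equation}
So is {\rm (ZR)}, if $\Psi_1$ is deterministic and
$E[\|\xi^j_{1,1}\|\ln_+\|\xi^j_{1,1}\|]<\infty$ for all $j$.
\end{theorem}

By the Perron--Frobenius theorem, $\vr>0$ and there is an $\ell\in\Sigma$ with
$\ell A=\vr\ell$ whose smallest entry $\delta$ is positive. Set
\[
\phi(r):=E\big[e^{-r\ell Y_1}\big]\qquad\text{and}\qquad
\pi_n(y):=\prod_{m=0}^{n-1}P[\|Y_1\|\le y\vr^{-m}].
\]

\begin{lemma}\label{taub}
For all $\theta,y>0$ with $P[\|Y_1\|\le y]>0$ we have
$\prod_{m=0}^{n-1}\phi(\theta\vr^m)\asymp\pi_n(y)$. In particular,
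$\pi_n(y')\asymp\pi_n(y)$ for all $y'\ge y$.
\end{lemma}
\begin{proof}
Put $\zeta_m:=\vr^m\|Y_1\|$. By (\ref{ell}) and the bounds $1-e^{-s}\le s$ and
$e^{-s}\le1/s$,
\[
\sum_{m\ge0}\Big|e^{-\theta\vr^m\ell Y_1}-\won_{\{\zeta_m\le y\}}\Big|
\le\sum_{m:\,\zeta_m\le y}\theta\zeta_m
+\sum_{m:\,\zeta_m>y}\frac1{\theta\delta\zeta_m}
\le\frac{\theta y+(\theta\delta y)^{-1}}{1-\vr}.
\]
Taking expectations shows that the differences between corresponding factors
of the two products are absolutely summable. All factors are at least
$\min\{\phi(\theta),P[\|Y_1\|\le y]\}>0$, so the same is true for the
differences of their logarithms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
In view of Lemma \ref{comp}, three implications remain.

\underline{(RC)$\Rightarrow$(XR):}
Since $\ell X_n=\sum_{m=0}^{n-1}\vr^m\ell Y_{n-m}$, Lemma \ref{taub} gives
$E[e^{-\theta\ell X_n}]\asymp\pi_n(y)$ for $\theta=1$ and $\theta=2$. Hence for
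all $b>0$,
\[
P[\ell X_n\le b]\ge E\big[e^{-2\ell X_n}\big]-e^{-b}E\big[e^{-\ell X_n}\big]
\ge(c_1-c_2e^{-b})\,\pi_n(y).
\]
Take $b$ large and use (\ref{ell}).

\underline{(MR)$\Rightarrow$(RC):}
For $0\le m<n$ we have $M_n\ge A^mY_{n-m}$ and thus
$\|M_n\|\ge\ell M_n\ge\delta\vr^m\|Y_{n-m}\|$. Consequently
$P[\|M_n\|\le b]\le\pi_n(b/\delta)\asymp\pi_n(y)$ for all $b\ge y$.

\underline{(ZR)$\Rightarrow$(RC):}
We use the moment assumption in the classical way, cf.\ \cite{HSV67,JS67}.
Let $\eta_j:=\ell\xi^j_{1,1}$, so that $E[\eta_j]=\vr[\ell]_j$, and let
\[
\eps_m:=\frac1{\vr\delta}\sum_{j=1}^dE\big[\eta_j\min\{\vr^m\eta_j,1\}\big].
\]
Since $\sum_{m\ge0}\min\{\vr^ms,1\}\le c_3(1+\ln_+s)$, we have
$\sum_m\eps_m<\infty$. From $e^{-s}\le1-s+s\min\{s,1\}$ we get for
$0\le r\le\vr^m$ that
\begin{equation}\label{one}
E\big[e^{-r\eta_j}\big]\le1-r\vr[\ell]_j+r\vr\delta\eps_m
\le\exp\big(-r\vr(1-\eps_m)[\ell]_j\big).
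\end{equation}
Choose $k$ with $\sum_{m\ge k}\eps_m\le1/2$ and define $r_0:=\vr^k$ and
$r_{m+1}:=r_m\vr(1-\eps_{k+m})$. Then $\vr^{k+m}/2\le r_m\le\vr^{k+m}$. We
condition on $Z_{n-1}$, apply (\ref{one}) to each individual, and use
$\ell\lfloor Y_n\rfloor\ge\ell Y_n-1$. This gives
\[
E\big[e^{-r_m\ell Z_n}\big]\le
e^{r_m}\phi(r_m)\,E\big[e^{-r_{m+1}\ell Z_{n-1}}\big].
\]
By iteration, $\sum_mr_m<\infty$, and Lemma \ref{taub} with $\theta=\vr^k/2$,
we obtain for every $b$,
\[
e^{-r_0b}P[\|Z_n\|\le b]\le E\big[e^{-r_0\ell Z_n}\big]
\le c_4\prod_{m=0}^{n-1}\phi(\vr^{k+m}/2)\asymp\pi_n(y).\qedhere
\]
\end{proof}

\section{Random environment}\label{re}
We use the following assumptions.
\begin{itemize}
\item[(BD)] There is a $\ga<\infty$ with $\|A_1\|\le\ga$ a.s.
\item[(PR)] There are $K\in\N$ and $\kappa>0$ such that a.s.\ every entry of
$A_1\cdots A_K$ is at least $\kappa$.
\item[(REG)] Either (i) $\bar F(t)=o(t^{-\beta})$ as $t\to\infty$ for some
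$\beta\in(1/2,1)$, or (ii) $\liminf_{t\to\infty}t\bar F(t)>\la$.
\item[(VAR)] $E\big[\mathrm{Var}([\xi^j_{1,1}]_i\,|\,\Psi)\big]<\infty$ for all
$i,j$.
\end{itemize}
The first two are as in \cite{Zer16}. The last two are weaker than the
assumptions made there, namely $\beta\in(2/3,1)$ in (REG) and a deterministic
bound on the conditional covariance matrices in place of (VAR). The next
theorem therefore contains \cite[Theorem 5]{Zer16}.

\begin{theorem}[Random environment]\label{rand}
Suppose that {\rm (BD)}, {\rm (PR)} and {\rm (REG)} hold and that $\la>0$. Let
$y\in(0,\infty)$ satisfy $P[\|Y_1\|\le y]>0$. Then each of {\rm (XR)} and
{\rm (MR)} is equivalent to
\begin{equation}\tag{RR}
\sum_{n\ge0}\prod_{m=0}^nP[\|Y_1\|\le ye^{m\la}]=\infty.
\end{equation}
So is {\rm (ZR)}, if {\rm (VAR)} holds.
\end{theorem}

Our test functions are built from a composition $h\circ v$. The inner function
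$v$ is a version of $\ln\|x\|$ which $A_1$ lowers by exactly $\la$ on average.
For $d=1$ it is just $\ln x$. The general case is proved in the appendix.

\begin{lemma}\label{size}
Assume {\rm (BD)} and {\rm (PR)}. There are $c\in(0,\infty)$ and a measurable
nondecreasing function $v:[0,\infty)^d\to[-\infty,\infty)$ such that the
following holds for all $x\ne0$.
\begin{enumerate}
\item[(a)] $\ln\|x\|-c\le v(x)\le\ln\|x\|$.
\item[(b)] $T_x:=v(x)-v(A_1x)$ satisfies $|T_x|\le c$ a.s.\ and $E[T_x]=\la$.
\item[(c)] If $v(x)$ is large enough then a.s.\ $|v(z)-v(A_1x)|\le1/v(x)$ for
all $z\in[0,\infty)^d$ with $\|z-A_1x\|\le\|x\|^{2/3}$.
\end{enumerate}
\end{lemma}

The outer function $h$ is a test function for the step (\ref{exch}). For
nonincreasing $G:[1,\infty)\to[0,1]$ put
\[
I(G):=\int_1^\infty\exp\Big(-\frac1\la\int_1^tG(s)\,ds\Big)\,dt.
\]

\begin{lemma}\label{drift}
Let $C>0$, $\beta\in(1/2,1)$ and $G(t)=o(t^{-\beta})$. There are $t_1<\infty$
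and a nondecreasing function $h:[-\infty,\infty)\to[0,\infty)$ with the
following properties. The supremum $h(\infty)$ of $h$ is not attained, and it
is finite iff $I(G)$ is. Moreover, let $t\ge t_1$, and let $T\in[-C,C]$ and
$W\in[-\infty,\infty)$ be possibly dependent random variables with
$|E[T]-\la|\le t^{-\beta}/2$. Then
\[
D:=E\big[h(\max\{t-T,W\})\big]-h(t)
\]
satisfies
\begin{enumerate}
\item[(a)] $D\le0$, if $I(G)=\infty$ and $P[W>s]\le G(s)$ for all $s\ge1$;
\item[(b)] $D\ge e^{-t/4}$, if $I(G)<\infty$ and $P[W>s]\ge G(s)$ for all
$s\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\si:=-1$ if $I(G)=\infty$ and $\si:=1$ otherwise. Fix $t_0\ge1$ with
$t_0^{-\beta}\le\la/2$. For $t\ge t_0$ define
\[
U(t):=\exp\Big(-\int_{t_0}^t\frac{G(s)\,ds}{\la+\si s^{-\beta}}\Big),\qquad
u(t):=\frac{U(t)}{\la+\si t^{-\beta}},\qquad h(t):=\int_{t_0}^tu(s)\,ds,
\]
and let $h:=0$ below $t_0$. Since $2\beta>1$, the function $G(s)s^{-\beta}$ is
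integrable. Hence $u(t)\asymp\exp(-\la^{-1}\int_1^tG)$, which proves the
claims about $h(\infty)$ and shows that $u(t)=e^{-o(t)}$. In case (b) it also
follows that $U(\infty):=\lim_{t\to\infty}U(t)=0$.

For $t\ge t_0+C$ we have
\begin{equation}\label{split}
D=-E\Big[\int_{t-T}^tu(s)\,ds\Big]
+E\Big[\int_{t-T}^\infty u(s)\won_{\{W>s\}}\,ds\Big].
\end{equation}
Because $G(t)=o(t^{-\beta})$, both $U(s)/U(t)$ and $u(s)/u(t)$ equal
$1+o(t^{-\beta})$, uniformly in $|s-t|\le C$. So the first term in
(\ref{split}) is $-u(t)(E[T]+o(t^{-\beta}))$. Since $uG=-U'$ a.e., the second
term is
\begin{align*}
&\text{at most }\int_{t-C}^\infty uG\le U(t-C)&&\text{in case (a), and}\\
&\text{at least }\int_{t+C}^\infty uG=U(t+C)&&\text{in case (b).}
\end{align*}
Finally, $U(t\pm C)=u(t)(\la+\si t^{-\beta}+o(t^{-\beta}))$. In both cases we
arrive at
\[
\si D\ge u(t)\big(t^{-\beta}-|E[T]-\la|+o(t^{-\beta})\big)
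\ge u(t)\,t^{-\beta}\big(1/2+o(1)\big).
\]
The error terms are uniform in $T$ and $W$, and the right-hand side exceeds
$e^{-t/4}$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rand}]
We first express (RR) through $I$. The factors in (RR) are $1-p_m$, where
$p_m:=\bar F(\ln y+m\la)\le p_0<1$. Fix $a\in\R$. As $\bar F$ is monotone and
bounded,
\[
\sum_{m=0}^np_m=\frac1\la\int_1^t\bar F(s+a)\,ds+O(1)
\]
uniformly in $n$ and $t\in[n\la,(n+1)\la]$. In case (i) of (REG) we have
$\sum_mp_m^2<\infty$. Hence $\prod_{m\le n}(1-p_m)\asymp\exp(-\sum_{m\le n}p_m)$
and
\begin{equation}\label{int}
\text{(RR)}\quad\Longleftrightarrow\quad I\big(\bar F(\cdot+a)\big)=\infty.
\end{equation}
In case (ii) fix $\mu$ with $\la<\mu<\liminf t\bar F(t)$. Then
$\prod_{m\le n}(1-p_m)\le\exp(-\sum_{m\le n}p_m)=O(n^{-\mu/\la})$, so (RR)
fails.

By Lemma \ref{comp} it suffices to prove the two implications below. In both,
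$x$ is a state of sufficiently large norm and $t:=v(x)$. By Lemma
\ref{size}(a), $t$ is large as well and $e^t\le\|x\|$.

\underline{(RR)$\Rightarrow$(XR):}
We are in case (i). Put
\[
T:=T_x-\frac1t-(c+1)\won_{\{\ln\|Y_1\|>t/2\}}\qquad\text{and}\qquad
W:=\ln\|Y_1\|+1.
\]
Then a.s.
\begin{equation}\label{upper}
v(A_1x+Y_1)\le\max\{t-T,W\}.
\end{equation}
Indeed, if $\ln\|Y_1\|\le t/2$ then $\|Y_1\|\le\|x\|^{2/3}$ and Lemma
\ref{size}(c) applies. Otherwise we use Lemma \ref{size}(a), which gives
\[
v(A_1x+Y_1)\le1+\max\{\ln\|A_1x\|,\ln\|Y_1\|\}\le\max\{t-T_x+c+1,W\}.
\]
By Lemma \ref{size}(b), $|T|\le2c+2$ and
$|E[T]-\la|=1/t+(c+1)\bar F(t/2)=o(t^{-\beta})$. Take $h$ from Lemma
\ref{drift} with $C=2c+2$ and $G=\bar F(\cdot-1)$. By (\ref{int}) we have
$I(G)=\infty$. So $h$ is unbounded, and (\ref{upper}) and Lemma \ref{drift}(a)
yield $E_x[h(v(X_1))]\le h(v(x))$. Lemma \ref{foster}(a) with $H=h\circ v$
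gives (XR).

\underline{$\neg$(RR)$\Rightarrow\neg$(MR) and $\neg$(ZR):}
Let $V\in\{M,Z\}$ start at $x$. Put $B:=A_1x$ if $V=M$ and $B:=B_1$ if $V=Z$.
In either case $V_1\ge B$ and $V_1\ge\lfloor Y_1\rfloor$. Given $\Psi$, the
vector $B_1$ has mean $A_1x$ and is a sum of at most $d\|x\|$ independent
offspring vectors. So (VAR) implies $E_x[\|B_1-A_1x\|^2]\le c_5\|x\|$, and in
either case
\[
P_x\big[\|B-A_1x\|>\|x\|^{2/3}\big]\le c_5\|x\|^{-1/3}\le c_5e^{-t/3}.
\]
Outside this event, Lemma \ref{size}(c) and the monotonicity of $v$ give
\begin{equation}\label{lower}
v(V_1)\ge\max\{t-T,W\},\quad\text{where}\quad
T:=T_x+\frac1t,\quad W:=v(\lfloor Y_1\rfloor).
\end{equation}
Here $|T|\le c+1$ and $E[T]=\la+1/t$. Since
$\|\lfloor Y_1\rfloor\|\ge\|Y_1\|/2$ whenever $\|Y_1\|\ge1$, Lemma
\ref{size}(a) shows that $P[W>s]\ge\bar F(s+c+1)$ for $s\ge1$.

In case (i) let $G(s):=\bar F(s+c+1)$. Then $I(G)<\infty$ by (\ref{int}). In
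case (ii) let $G(s):=\min\{\bar F(s+c+1),\mu/s\}$ and $\beta:=3/4$. Then
$G(s)=\mu/s$ for large $s$, and again $I(G)<\infty$. Take $h$ from Lemma
\ref{drift} with this $G$ and $C=c+1$. It is bounded, and (\ref{lower}) and
Lemma \ref{drift}(b) yield
\[
E_x[h(v(V_1))]\ge h(t)+e^{-t/4}-c_5h(\infty)e^{-t/3}\ge h(v(x)).
\]
By Lemma \ref{foster}(b) with $H=h(\infty)-h\circ v$, the chain $V$ is
transient.
\end{proof}

\section*{Appendix. Construction of the function $v$}

\begin{proof}[Proof of Lemma \ref{size}]
Write $|\ell|$ for the sum of the entries of a nonnegative row vector $\ell$,
and note that $|\ell A_1|\le\ga|\ell|$. Put $\al:=\kappa\ga^{1-K}$ and
$\delta:=\kappa\ga^{-K}$. Almost surely, for all $\ell\in\Sigma$ and
$x\in[0,\infty)^d$,
\begin{equation}\label{bounds}
\al\le|\ell A_1|\le\ga\qquad\text{and}\qquad
\al\|x\|\le\|A_1x\|\le\ga\|x\|.
\end{equation}
The lower bounds hold because
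$\kappa\le|\ell A_1\cdots A_K|\le\ga^{K-1}|\ell A_1|$ and
$\kappa\|x\|\le\|A_K\cdots A_1x\|\le\ga^{K-1}\|A_1x\|$.

By (\ref{bounds}), $L_n:=L_{n-1}A_n/|L_{n-1}A_n|$ defines a Feller chain on the
compact set $\Sigma$. Such a chain has a stationary law $\nu$, namely any weak
limit point of the Ces\`aro averages of its $n$-step laws. Let $L_0$ have law
$\nu$ and be independent of $(A_n)_{n\ge1}$. All entries of
$L_K=L_0A_1\cdots A_K/|L_0A_1\cdots A_K|$ are at least $\delta$. Hence
(\ref{ell}) holds for $\nu$-almost every $\ell$. Define
\[
v(x):=\int_\Sigma\ln(\ell x)\,\nu(d\ell).
\]
This function is nondecreasing. For a suitable $c$, statement (a) and the bound
$|T_x|\le c$ follow from (\ref{ell}) and (\ref{bounds}).

Put $\la':=-E[\ln|L_0A_1|]$. Since $L_1$ has law $\nu$, we have for all $x\ne0$,
\[
E[v(A_1x)]=E[\ln(L_0A_1x)]=E[\ln|L_0A_1|]+E[\ln(L_1x)]=v(x)-\la'.
\]
Iteration gives $E[v(A_1\cdots A_nx)]=v(x)-n\la'$. For $x=(1,\ldots,1)^T$ we
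have $\|A_1\cdots A_nx\|=\|A_1\cdots A_n\|\in[\al^n,\ga^n]$. Thus (a),
(\ref{lyap}) and bounded convergence show that $\la'=\la$, which completes (b).

Finally, let $z$ be as in (c). For $\nu$-almost every $\ell$,
\[
\Big|\frac{\ell z}{\ell A_1x}-1\Big|\le\frac{\|x\|^{2/3}}{\delta\al\|x\|}
\le\frac{e^{-v(x)/3}}{\delta\al}.
\]
If $v(x)$ is large this implies $|\ln(\ell z)-\ln(\ell A_1x)|\le1/v(x)$.
Integration with respect to $\nu$ gives (c).
\end{proof}

\end{document}
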